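\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cH}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
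\numberwithin{equation}{section}

\title[Wave equations with non-monotone damping]{Global and Exponential Attractors for Wave Equations with Non-Monotone Damping and Sources up to Quintic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article deals with the equation $u_{tt}-\Delta u+g(u_t)+f(u)=h$ on a bounded three-dimensional domain, for a friction law $g$ which dissipates energy but is not monotone. We assume that $sg(s)>0$ for $s\neq0$, that $g$ is $C^{1,1}$ near the origin with $g'(0)>0$, and that the slope of $g$ is bounded from below. Neither the size of the negative slopes nor the set on which they occur is required to be small. We prove that the equation has a compact global attractor of finite fractal dimension, and an exponential attractor, in the energy space. The result holds for damping of growth $1\le m\le5$ and sources of growth $\rho\le\min\{5,3m\}$, a range in which attractors were known for monotone $g$. By means of Strichartz estimates it also holds for Lipschitz damping with subquintic or cubic--quintic sources. The proof compares a trajectory, on time intervals of small dissipation, with a regular solution of an auxiliary problem whose velocity is pointwise small. A pigeonhole argument then deals with the remaining intervals. An example shows that the sign condition cannot be relaxed to $sg(s)\ge0$.
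\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$. We study the long-time behavior of the solutions $\bu=(u,u_t)$ of
\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_{tt}-\Delta u+g(u_t)+f(u)=h &&\text{in }\Omega\times(0,\infty),\\
&u=0 &&\text{on }\Gamma\times(0,\infty),\\
&\bu(0)=\bu_0\in\cH:=H^1_0(\Omega)\times L^2(\Omega).
\end{aligned}
\right.
\end{equation}
The force $h\in L^2(\Omega)$ does not depend on time. The source $f$ grows at most like $|s|^\rho$ with $\rho\le5$, and the friction law $g$ grows like $|s|^m$ with $1\le m\le5$.

What mechanics asks of a friction force is that it oppose the motion:
\begin{equation}\label{sign}
sg(s)>0\qquad\text{for }s\ne0 .
\end{equation}
It does not ask that the force increase with the speed. Lubricated contacts, for instance, have a range of speeds in which friction decreases (the Stribeck effect). Simple laws which satisfy \eqref{sign} and are not monotone are
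\begin{equation}\label{examples}
s+2\sin s,\qquad s+\frac{as}{1+s^2}\quad(a>8),\qquad s-as^3+s^5\quad\big(\tfrac32\le a<2\big).
\end{equation}
Under \eqref{sign} the energy is a strict Lyapunov function. The problem addressed here is whether the dynamics is then asymptotically compact and finite-dimensional, as it is for increasing $g$.

\subsection{General comments}
We review the monotone theory, and then what is available without monotonicity.

\subsubsection{\bf Monotone damping}
Global attractors for \eqref{P} with nonlinear increasing $g$ were obtained by Feireisl \cite{Fe95} for $m<5$ and $\rho<6m/(m+1)$, and by Khanmamedov \cite{Kh} for $m\le5$ and $\rho\le3$. Finite dimensionality was studied by Pra\v z\'ak \cite{Pr} and became systematic with the quasi-stability method of Chueshov and Lasiecka \cite{CL08,CL10}. For linear damping, Kalantarov, Savostianov and Zelik \cite{KSZ} reached quintic sources with the help of the Strichartz estimates of \cite{BLP,BSS}.

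For nonlinear damping, Lasiecka and Narciso \cite{LN} treated the doubly critical case $m=\rho=5$. Liu, Meng, Han and Zhang \cite{LMHZ} constructed a global attractor for
\begin{equation}\label{range}
1<m\le5,\qquad \rho\le\min\{5,3m\}.
\end{equation}
Further exponents and exponential attractors are considered in \cite{LMZ25}, and attraction in $H^2\times H^1$ is proved in \cite{LMZ26}. In all these results $g$ is monotone.

\subsubsection{\bf Non-monotone damping}
Here the literature is mainly concerned with decay to a single equilibrium. Slemrod \cite{Sl} proved weak decay, and strong decay in one space dimension was obtained in \cite{Fe93,PV,CMP}. Attractors are available when a strong damping $-\Delta u_t$ is added, so that the velocity is regularized \cite{KZ}. Without such a term, to our knowledge, the existence of a compact global attractor has remained open even for
\[
u_{tt}-\Delta u+u_t+2\sin u_t+u^3-\lambda u=0
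\]
with $\lambda$ above the first Dirichlet eigenvalue.

The obstruction appears in the energy balance for the difference $z=u^1-u^2$ of two solutions. The term
\begin{equation}\label{diss-diff}
\int_\Omega\big(g(u^1_t)-g(u^2_t)\big)z_t\,dx,
\end{equation}
which provides the contraction in the monotone theory, may now be as negative as $-L\|z_t\|_{L^2}^2$. This contribution is of top order, so it is neither small nor compact. The velocities are small in $L^2$ most of the time, but they need not lie pointwise in the region where $g$ increases, and $z_t$ may concentrate exactly where they do not.

\subsubsection{\bf What do we prove?}
We show that monotonicity is needed only near $s=0$. Suppose that \eqref{sign} holds, that $g$ is $C^{1,1}$ near zero with $g'(0)>0$, and that $g(s)+Ls$ is nondecreasing for some $L$, however large. Then \eqref{P} has a {\bf compact global attractor} (Theorem~\ref{thm-main}). This attractor has {\bf finite fractal dimension} and lies in an {\bf exponential attractor} whose dimension is finite in $\cH$ itself (Theorem~\ref{thm-main2}).

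These theorems cover the whole range of exponents \eqref{range}, including $m=\rho=5$. They also cover Lipschitz $g$ with subquintic or cubic--quintic sources. In particular, they apply to each law in \eqref{examples} with $f(s)=s^5+bs^3+cs$ and arbitrary $b,c\in\R$. The equilibria need not be hyperbolic or finite in number. Proposition~\ref{prop-sharp} shows that the attractor may cease to exist if \eqref{sign} is weakened to $sg(s)\ge0$. Remark~\ref{rem-limits} lists the parts of the monotone theory that we do not recover.

\subsubsection{\bf What replaces monotonicity?}
The integral \eqref{diss-diff} is coercive as soon as {\it one} of the two velocities is small in $L^\infty$. On a time interval where the dissipation of $u$ is small, we therefore solve
\[
w_{tt}-\Delta w+g(w_t)+f(w)+KP(w-u)=h,
\]
where $P$ projects onto finitely many eigenfunctions. Since $Pu$ is smooth in space and slow in time, there is a solution for which $w_t$ is small in $H^2\subset L^\infty$. A relative energy estimate, of the type used in weak--strong uniqueness \cite{Str}, shows that $u-w$ decays exponentially.

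The use of an auxiliary equation and of small velocities to gain regularity goes back to Zelik \cite{Ze}; see also \cite{KSZ}, and \cite{CLT} for a related backward regularity argument. Coupling through finitely many modes is the nudging device of \cite{AOT}. Here the two are combined in order to confine $w_t$ to the increasing branch of $g$.

The outcome is weaker than quasi-stability. It holds only on the intervals of small dissipation, and its error term does not vanish when two initial data coincide. However, the number of the other unit intervals is uniformly bounded. We look backwards through a fixed number of time windows of geometrically increasing length. One window is free of such intervals, and the contraction gained in it outweighs all later expansion. This balance of rates is akin to the arguments for regular attractors \cite{BV} and to the transitivity of exponential attraction \cite{FGMZ}. It yields a covering estimate, from which finite dimensionality and the exponential attractor follow.

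\section{Well-posedness}

\subsection{Phase space and assumptions}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We put $Q_T=\Omega\times(0,T)$ and $\|(u,v)\|_\cH^2=\|\nabla u\|^2+\|v\|^2$. Let $A=-\Delta$ with domain $V=H^2(\Omega)\cap H^1_0(\Omega)$, normed by $\|A\cdot\|$. Then $V\subset W^{1,6}(\Omega)$, and $V$ is compactly embedded in $C(\overline\Omega)$. The eigenvalues of $A$ are $\lambda_1\le\lambda_2\le\cdots$, and $P_N$ is the orthogonal projection onto the span $V_N$ of the first $N$ eigenfunctions.

Positive constants $c,C$ depend only on $\Omega,f,g,h$, while $c_R,C_R$ may also depend on $R$.

\begin{assumption}\label{ass}
The force $h$ belongs to $L^2(\Omega)$, and the following hold.
\begin{itemize}
\item The function $g\in C(\R)$ satisfies \eqref{sign}. It is of class $C^{1,1}$ in a neighborhood of $0$, with $\gamma:=g'(0)>0$. There are $L\ge0$ and $m\in[1,5]$ such that
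\begin{gather}
(g(a)-g(b))(a-b)\ge-L(a-b)^2,\qquad a,b\in\R,\label{g-onesided}\\
c|s|^m\le|g(s)|\le C|s|^m,\qquad |s|\ge1.\label{g-growth}
\end{gather}
\item The function $f\in C^2(\R)$ vanishes at $0$. There are $\rho\in[3,5]$ and $K>0$ such that
\begin{equation}\label{f-hyp}
|f''(s)|\le C(1+|s|^{\rho-2}),\qquad f'(s)\ge-K,\qquad \liminf_{|s|\to\infty}\frac{f(s)}s>-\lambda_1 .
\end{equation}
\item We are in one of three cases:
\begin{itemize}
\item[(A)] $\rho\le3m$;
\item[(B)] $g$ is globally Lipschitz and $3<\rho<5$;
\item[(C)] $g$ is globally Lipschitz and $f(s)=a_0s^5+f_0(s)$, with $a_0>0$ and $|f_0''(s)|\le C(1+|s|)$.
\end{itemize}
\end{itemize}
\end{assumption}

Set $r=m+1$ and $r'=(m+1)/m$. In cases (B) and (C) we have $m=1$. In all cases $L^{r'}(\Omega)\subset L^{6/5}(\Omega)\subset H^{-1}(\Omega)$, and
\begin{equation}\label{g-coercive}
sg(s)\ge c\,(s^2+|s|^r),\qquad |g(s)|^{r'}\le C(1+|s|^r).
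\end{equation}
Let $F(s)=\int_0^sf$. For some $\theta<\lambda_1$ we have
\begin{equation}\label{f-lower}
sf(s)\ge-\theta s^2-C,\qquad F(s)\ge-\tfrac\theta2s^2-C.
\end{equation}
Hence the energy
\[
E(\bu)=\frac12\|\bu\|_\cH^2+\int_\Omega F(u)\,dx-(h,u),
\]
which is continuous on $\cH$, satisfies
\begin{equation}\label{E-bounds}
c\|\bu\|_\cH^2-C\le E(\bu)\le C(1+\|\bu\|_\cH^6).
\end{equation}

\subsection{Space-time estimates and the notion of solution}
We use three known results. All equations carry the Dirichlet boundary condition.

\begin{proposition}[Lions--Strauss \cite{LS}, Strauss \cite{St}]\label{prop-LS}
Let $\bz=(z,z_t)\in L^\infty(0,T;\cH)$ with $z_t\in L^r(Q_T)$. Suppose that $z_{tt}+Az=\Phi\in L^{r'}(Q_T)+L^1(0,T;L^2)$. Then $\bz\in C([0,T];\cH)$ and
\[
\|\bz(t)\|_\cH^2=\|\bz(0)\|_\cH^2+2\int_{Q_t}\Phi z_t,\qquad 0\le t\le T.
\]
\end{proposition}

\begin{proposition}[Blair--Smith--Sogge \cite{BSS}]\label{prop-BSS}
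If $T\le1$ and $\bz\in C([0,T];\cH)$ solves $z_{tt}+Az=\Phi\in L^1(0,T;L^2)$, then
\[
\|z\|_{L^4(0,T;L^{12})}\le C\big(\|\bz(0)\|_\cH+\|\Phi\|_{L^1(0,T;L^2)}\big).
\]
\end{proposition}

The next statement extends the theorem of Burq, Lebeau and Planchon \cite{BLP} to forced equations. The coefficient $a_0$ is removed by rescaling the unknown.

\begin{proposition}[Kunisch--Meinlschmidt {\cite[Sections 2 and 3]{KM}}]\label{prop-KM}
Let $a_0,T>0$ and $\Phi\in L^1(0,T;L^2)$. For all initial data in $\cH$, the equation $y_{tt}+Ay+a_0y^5=\Phi$ has exactly one solution with $(y,y_t)\in C([0,T];\cH)$ and $y\in L^4(0,T;L^{12})$.
\end{proposition}

We also use the following product rule, obtained by mollifying in time. If $z$ and $\psi$ belong to $L^\infty(0,T;H^1_0)\cap W^{1,\infty}(0,T;L^2)$ and $z_{tt}\in L^1(0,T;H^{-1})$, then
\begin{equation}\label{product}
\frac d{dt}(z_t,\psi)=\langle z_{tt},\psi\rangle+(z_t,\psi_t).
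\end{equation}

\begin{definition}
A {\bf solution} of \eqref{P} on $[0,T]$ is a function $u$ with $\bu\in C([0,T];\cH)$, $\bu(0)=\bu_0$ and $u_t\in L^r(Q_T)$, which satisfies the equation in the sense of distributions. In cases (B) and (C) we also require $u\in L^4(0,T;L^{12})$, that is, we work with Shatah--Struwe solutions.
\end{definition}

In cases (B) and (C) the source is controlled by the following consequence of H\"older's inequality:
\begin{equation}\label{f-diff}
\|f(\varphi)-f(\psi)\|\le C\big(1+\|\varphi\|_{12}^{\rho-1}+\|\psi\|_{12}^{\rho-1}\big)\|\nabla(\varphi-\psi)\|.
\end{equation}
In case (A) we may increase $\rho$, and so we assume $\rho=\min\{5,3m\}$. Put
\[
q=\rho r'-5=\min\{5/m,\,3m-2\}\in[1,3].
\]
Additional integrability then comes from the damping. The next lemma is essentially \cite[Lemma 3.1]{LMHZ}, which builds on \cite{TY}. We include the proof because we need an arbitrary function $\chi$ in place of a monotone damping term.

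\begin{lemma}\label{lem-spacetime}
In case (A), let $u_{tt}+Au+\chi+f(u)=h$ in $Q_T$, where $\|\bu\|_{L^\infty(0,T;\cH)}\le R$, $u_t\in L^r(Q_T)$ and $\chi\in L^{r'}(Q_T)$. Then
\begin{equation}\label{spacetime}
\int_0^T\|u\|_{3q+3}^{q+1}\,dt\le C_R\Big(1+T+\int_{Q_T}\big(|u_t|^r+|\chi|^{r'}\big)\Big),
\end{equation}
and $f(u)\in L^{r'}(Q_T)$.
\end{lemma}

\begin{proof}
For $\ell>0$ let $y=\min\{|u|,\ell\}$, and apply \eqref{product} to $u$ with $\psi=y^q\operatorname{sign}u$. By the Sobolev inequality,
\[
(\nabla u,\nabla\psi)=\frac{4q}{(q+1)^2}\big\|\nabla y^{(q+1)/2}\big\|^2\ge c\|y\|_{3q+3}^{q+1}.
\]
Since $q\le3$, we have $\|\psi\|\le C_R$ and $(f(u),\psi)\ge-K\|u\|_{q+1}^{q+1}\ge-C_R$. Therefore
\[
c\int_0^T\|y\|_{3q+3}^{q+1}\,dt\le C_R(1+T)+\int_{Q_T}\big(q\,y^{q-1}u_t^2+y^q|\chi|\big).
\]
By Young's inequality the last integrand is at most
\[
\varepsilon y^{q+5}+C_\varepsilon\big(|u_t|^{(q+5)/3}+|\chi|^{(q+5)/5}\big),
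\]
where $(q+5)/3\le r$ and $(q+5)/5\le r'$. Moreover,
\begin{equation}\label{q5}
\|y\|_{q+5}^{q+5}\le\|y\|_{3q+3}^{q+1}\|y\|_6^4 .
\end{equation}
For small $\varepsilon=\varepsilon(R)$ the term $\varepsilon y^{q+5}$ is thus absorbed. Letting $\ell\to\infty$ gives \eqref{spacetime}. Finally, \eqref{q5} applied to $u$ gives $u\in L^{q+5}(Q_T)=L^{\rho r'}(Q_T)$.
\end{proof}

\subsection{Energy identity}
\begin{theorem}\label{thm-energy}
Under Assumption~\ref{ass}, every solution on $[0,T]$ satisfies
\begin{equation}\label{f-class}
f(u)\in L^{r'}(Q_T)+L^1(0,T;L^2)
\end{equation}
and
\begin{equation}\label{energy}
E(\bu(t))+\int_{Q_t}g(u_t)u_t=E(\bu_0),\qquad 0\le t\le T.
\end{equation}
If $\|\bu_0\|_\cH\le R$, then, with a constant independent of $T$,
\begin{equation}\label{apriori}
\sup_{t\le T}\|\bu(t)\|_\cH^2+\int_0^T\big(\|u_t\|^2+\|u_t\|_r^r\big)\,dt\le C_R .
\end{equation}
\end{theorem}

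\begin{proof}
Property \eqref{f-class} follows from Lemma~\ref{lem-spacetime} in case (A), and from \eqref{f-diff} otherwise. In particular $f(u)u_t\in L^1(Q_T)$. Since $u(x,\cdot)$ is absolutely continuous for almost every $x$, we get
\[
\int_{Q_t}f(u)u_t=\int_\Omega F(u(t))\,dx-\int_\Omega F(u(0))\,dx.
\]
Proposition~\ref{prop-LS} now gives \eqref{energy}. Then \eqref{apriori} follows from \eqref{g-coercive} and \eqref{E-bounds}.
\end{proof}

\subsection{Continuous dependence and uniqueness}
\begin{theorem}\label{thm-dep}
Under Assumption~\ref{ass}, let $u^1,u^2$ be solutions on $[0,T]$, $T\le1$, with $\|\bu^i(0)\|_\cH\le R$, and let $z=u^1-u^2$. In case (A),
\begin{equation}\label{dep-A}
\|\bz(t)\|_\cH\le C_R\|\bz(0)\|_\cH .
\end{equation}
In cases (B) and (C),
\begin{equation}\label{dep-B}
\|\bz(t)\|_\cH\le\|\bz(0)\|_\cH\exp\Big(C\int_0^t\big(1+\|u^1\|_{12}^4+\|u^2\|_{12}^4\big)\,ds\Big).
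\end{equation}
In particular, solutions are unique.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-LS} and \eqref{g-onesided} give
\begin{equation}\label{dep-0}
\|\bz(t)\|_\cH^2\le\|\bz(0)\|_\cH^2+2L\int_0^t\|z_t\|^2ds-2\int_{Q_t}\big(f(u^1)-f(u^2)\big)z_t .
\end{equation}
Together with \eqref{f-diff} and Gronwall's lemma, this proves \eqref{dep-B}.

In case (A) write $f(u^1)-f(u^2)=bz$, where $b=\int_0^1f'(u^2+\tau z)\,d\tau$. Then $b\ge-K$ and $\|b\|_{3/2}\le C_R$. Also $|b_t|\le C\varphi^{\rho-2}\psi$, with $\varphi=1+|u^1|+|u^2|$ and $\psi=|u^1_t|+|u^2_t|$. We have
\[
\rho-2=\frac{q+1}{r'}+\Big(2-\frac4r\Big),\qquad \frac1{3r'}+\frac16\Big(2-\frac4r\Big)+\frac1r=\frac23 .
\]
Hence the inequalities of H\"older and Young yield
\[
\|b_t\|_{3/2}\le C\|\varphi\|_{3q+3}^{(q+1)/r'}\|\varphi\|_6^{2-4/r}\|\psi\|_r\le C_R\big(\|\varphi\|_{3q+3}^{q+1}+\|\psi\|_r^r\big).
\]
By \eqref{spacetime} and \eqref{apriori}, $\int_0^T\|b_t\|_{3/2}\,dt\le C_R$. We insert $2bzz_t=(bz^2)_t-b_tz^2$ into \eqref{dep-0} and use $\|z(t)\|^2\le\|z(0)\|^2+C\int_0^t\|\bz\|_\cH^2\,ds$. The result is
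\[
\|\bz(t)\|_\cH^2\le C_R\|\bz(0)\|_\cH^2+C\int_0^t\big(1+\|b_t\|_{3/2}\big)\|\bz\|_\cH^2\,ds,
\]
and \eqref{dep-A} follows from Gronwall's lemma.
\end{proof}

\subsection{Global existence}
\begin{theorem}\label{thm-wp}
Under Assumption~\ref{ass}, problem \eqref{P} has a unique global solution $\bu(t)=S_t\bu_0$ for every $\bu_0\in\cH$. Every compact subset of $\cH$ has a neighborhood $\mathcal O$ such that, for some $M\ge1$,
\begin{equation}\label{loc-Lip}
\|S_tx-S_ty\|_\cH\le M\|x-y\|_\cH,\qquad x,y\in\mathcal O,\quad 0\le t\le1 .
\end{equation}
\end{theorem}

\begin{proof}
{\it Case (A).} Estimate \eqref{loc-Lip} is contained in \eqref{dep-A}, so only existence has to be shown. Fix $T>0$. By Peano's theorem, the Galerkin system
\[
u^N_{tt}+Au^N+P_N\big(g(u^N_t)+f(u^N)\big)=P_Nh,\qquad \bu^N(0)=P_N\bu_0,
\]
has a solution in $V_N$. It satisfies \eqref{energy} and \eqref{apriori}, hence exists on $[0,T]$, and $u^N_{tt}$ is bounded in $L^{r'}(0,T;H^{-1})$. Along a subsequence we therefore have
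\begin{gather*}
\bu^N(t)\rightharpoonup\bu(t)\ \text{ in }\cH\text{ for every }t,\qquad u^N\to u\ \text{ in }C([0,T];L^2),\\
u^N_t\rightharpoonup u_t\ \text{ in }L^r(Q_T),\qquad g(u^N_t)\rightharpoonup\chi\ \text{ in }L^{r'}(Q_T),
\end{gather*}
and $f(u^N)\rightharpoonup f(u)$ in $L^{6/5}(Q_T)$. The limit solves $u_{tt}+Au+\chi+f(u)=h$. By Lemma~\ref{lem-spacetime} and the proof of Theorem~\ref{thm-energy}, $\bu\in C([0,T];\cH)$ and $E(\bu(t))+\int_{Q_t}\chi u_t=E(\bu_0)$. Subtracting the two energy identities, we find for each $t$
\[
\big[E(\bu^N(t))-E(\bu(t))\big]+\int_{Q_t}\big(g(u^N_t)u^N_t-\chi u_t\big)\longrightarrow0 .
\]
Since $F(s)+Ks^2/2$ is convex, the bracket is at least $\frac12\|\bu^N(t)-\bu(t)\|_\cH^2+o(1)$. By the weak convergences, the integral equals
\[
\int_{Q_t}\big(g(u^N_t)-g(u_t)\big)(u^N_t-u_t)+o(1)\ge-L\int_0^t\|u^N_t-u_t\|^2ds+o(1).
\]
Thus the bounded function $y(t)=\limsup_N\|\bu^N(t)-\bu(t)\|_\cH^2$ satisfies $y(t)\le2L\int_0^ty\,ds$, and so it vanishes. It follows that $u^N_t\to u_t$ in $L^2(Q_T)$, whence $\chi=g(u_t)$.

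\smallskip
{\it Cases (B) and (C): local solutions.} We place the damping on the right-hand side of the Strichartz estimate, as is done in \cite{KSZ} for linear damping and in \cite{LLN} for nonlocal damping. Let $R=1+\|\bu_0\|_\cH$ and $T\le1$. Consider the set of functions $u$ with $\bu\in C([0,T];\cH)$, $\sup_t\|\bu\|_\cH\le2R$ and $\|u\|_{L^4(0,T;L^{12})}\le\varepsilon$. It is complete for the metric of $C([0,T];\cH)$.

By \eqref{f-diff}, the map $u\mapsto h-g(u_t)-f(u)$ from this set to $L^1(0,T;L^2)$ is bounded by $CR(T+\varepsilon^4)$ and has Lipschitz constant $C(T+\varepsilon^4)$. Choose first $\varepsilon$ and then $T$ so small that $CR(T+\varepsilon^4)$ is a small multiple of $\varepsilon$, and that the free wave with data $\bu_0$ has norm at most $\varepsilon/2$ in $L^4(0,T;L^{12})$. By Proposition~\ref{prop-BSS}, the Duhamel map is then a contraction of the set into itself.

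\smallskip
{\it Continuation.} Suppose that the maximal time $T^*$ is finite. By \eqref{apriori}, $\bu$ is bounded in $\cH$. It suffices to show that $u\in L^4(0,T^*;L^{12})$. Indeed, then $f(u)\in L^1(0,T^*;L^2)$, so $\bu(t)$ has a limit at $T^*$ and can be continued.

In case (B), let $T^*-1\le s<t<T^*$ with $s\ge0$. By Proposition~\ref{prop-BSS} and \eqref{f-diff}, the continuous function $y(t)=\|u\|_{L^4(s,t;L^{12})}$ satisfies
\[
y(t)\le C_R+C_R(T^*-s)^{(5-\rho)/4}y(t)^{\rho-1},\qquad y(s)=0 .
\]
If $s$ is close to $T^*$, then $y$ cannot reach the value $2C_R$.

In case (C), the function $\Phi=h-g(u_t)-f_0(u)$ lies in $L^\infty(0,T^*;L^2)$. Proposition~\ref{prop-KM} gives a solution of $y_{tt}+Ay+a_0y^5=\Phi$ in $L^4(0,T^*;L^{12})$ with data $\bu_0$. By uniqueness it equals $u$ on $[0,T^*)$.

\smallskip
{\it Proof of \eqref{loc-Lip} in cases (B) and (C).} By \eqref{dep-B} and compactness, it is enough to show that $\|u\|_{L^4(0,1;L^{12})}$ is a locally bounded function of the data. Fix a solution $u$, and let $u+z$ be another one. As long as $t\le1$ and $\|z\|_{L^4(0,t;L^{12})}\le1$, estimates \eqref{dep-B} and \eqref{f-diff} and Proposition~\ref{prop-BSS} give $\|z\|_{L^4(0,t;L^{12})}\le C_u\|\bz(0)\|_\cH$, where $C_u$ depends on $u$ but not on $z$. If the right-hand side is at most $1/2$, this bound persists up to $t=1$ by continuity.
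\end{proof}

\section{Global Attractor}

\subsection{Statement of the main result}
By Theorem~\ref{thm-wp}, problem \eqref{P} defines a dynamical system $(\cH,S_t)$. We denote by $\cN$ its set of stationary points. The terminology is recalled in Appendix~\ref{app}.

\begin{theorem}\label{thm-main}
Under Assumption~\ref{ass}, the system $(\cH,S_t)$ has a compact global attractor $\fA$, and $\fA=\mathcal M^u(\cN)$. Every full trajectory in $\fA$ approaches $\cN$ in $\cH$ as $t\to\pm\infty$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm-abstract}. The hypotheses on the Lyapunov function and on $\cN$ are verified in Proposition~\ref{prop-gradient}. Asymptotic smoothness is Corollary~\ref{cor-smooth}.
\end{proof}

Assumption~\ref{ass} is in force from now on, except in Section~\ref{sec-sharp}.

\subsection{Gradient structure}
\begin{proposition}\label{prop-gradient}
The energy $E$ is a strict Lyapunov function. It is bounded on bounded sets and has bounded sublevel sets. The set $\cN$ is bounded.
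\end{proposition}

\begin{proof}
By \eqref{energy} and \eqref{g-coercive}, $E$ does not increase along a trajectory, and it is constant only if $u_t\equiv0$. The bounds on $E$ are \eqref{E-bounds}. A stationary point $(\varphi,0)$ satisfies $\|\nabla\varphi\|^2+\int_\Omega f(\varphi)\varphi\,dx=(h,\varphi)$, so \eqref{f-lower} bounds $\|\nabla\varphi\|$.
\end{proof}

\subsection{Slow comparison solutions}
The following elementary property of $g$ takes the place of monotonicity.

\begin{lemma}\label{lem-g}
There are $\delta,\kappa>0$ such that, for all $a\in\R$ and $|b|\le\delta$,
\begin{gather}
(g(a)-g(b))(a-b)\ge\kappa(a-b)^2,\label{g-mono}\\
|g(a)-g(b)|\le C\big(|a-b|+|a-b|^5\big).\label{g-upper}
\end{gather}
Moreover, $g\in C^{1,1}([-2\delta,2\delta])$ and $\gamma/2\le g'\le2\gamma$ on this interval.
\end{lemma}

\begin{proof}
Choose $s_0>0$ such that $g\in C^{1,1}([-s_0,s_0])$ and $\gamma/2\le g'\le2\gamma$ there. By \eqref{g-coercive}, $|g(s)|\ge c_0|s|$ for some $c_0>0$. Take $\delta\le s_0/2$ with $2\gamma\delta\le c_0s_0/2$. For $|a|\le s_0$ both inequalities follow from the mean value theorem.

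For $|a|>s_0$ we have $|b|\le|a|/2$ and $|g(b)|\le|g(a)|/2$. Hence $a-b$ and $g(a)-g(b)$ both have the sign of $a$, and
\[
\tfrac12|a|\le|a-b|\le\tfrac32|a|,\qquad \tfrac12|g(a)|\le|g(a)-g(b)|\le\tfrac32|g(a)|.
\]
It remains to use $c_0|a|\le|g(a)|\le C(|a|+|a|^5)$.
\end{proof}

Fix $n\ge1$ with $\lambda_{n+1}\ge2K$, and set
\[
P=P_n,\qquad \cF(\varphi)=A\varphi+f(\varphi)+KP\varphi .
\]
For $\varphi\in H^1_0(\Omega)$ we have
\begin{equation}\label{coercive}
\|\nabla\varphi\|^2-K\|\varphi\|^2+K\|P\varphi\|^2=\|\nabla\varphi\|^2-K\|(I-P)\varphi\|^2\ge\tfrac12\|\nabla\varphi\|^2 .
\end{equation}
Since $f'\ge-K$, the operator $\cF:H^1_0\to H^{-1}$ is therefore strongly monotone:
\begin{equation}\label{F-mono}
\langle\cF(\varphi)-\cF(\psi),\varphi-\psi\rangle\ge\tfrac12\|\nabla(\varphi-\psi)\|^2 .
\end{equation}

\begin{lemma}\label{lem-elliptic}
For $N\ge n$ the map $P_N\cF:V_N\to V_N$ is bijective, and $\|A\varphi\|\le2\|P_N\cF(\varphi)\|$ for $\varphi\in V_N$. If $\varphi\in H^1_0(\Omega)$ and $\cF(\varphi)\in L^2(\Omega)$, then $\varphi\in V$ and $\|A\varphi\|\le2\|\cF(\varphi)\|$.
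\end{lemma}

\begin{proof}
Bijectivity follows from continuity and \eqref{F-mono}. For $\varphi\in V_N$ we have $f(\varphi)\in H^1_0(\Omega)$, and hence
\begin{align*}
(\cF(\varphi),A\varphi)&=\|A\varphi\|^2+\int_\Omega f'(\varphi)|\nabla\varphi|^2dx+K\|\nabla P\varphi\|^2\\
&\ge\|A\varphi\|^2-K\|\nabla(I-P)\varphi\|^2\ge\tfrac12\|A\varphi\|^2 .
\end{align*}
For the last assertion, solve $P_N\cF(\varphi^N)=P_N\cF(\varphi)$ in $V_N$. Then $\|A\varphi^N\|\le2\|\cF(\varphi)\|$. A weak limit $\psi\in V$ of a subsequence satisfies $\cF(\psi)=\cF(\varphi)$, and $\psi=\varphi$ by \eqref{F-mono}.
\end{proof}

We now show that a slowly varying force in $V_n$ admits a response whose velocity is small in $H^2$. It is essential that the constants do not depend on $T$.

\begin{proposition}\label{prop-slow}
For every $R>0$ there are $\eta_0,R_1,C_R>0$ with the following property. Let $T\in\mathbb N$ and $0<\eta\le\eta_0$, and let $\xi\in C^1([0,T];V_n)$ satisfy
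\begin{equation}\label{xi}
\sup_{t\le T}\|\nabla\xi(t)\|\le R,\qquad \int_j^{j+1}\|\xi_t\|^2dt\le\eta^2\quad(j=0,\dots,T-1).
\end{equation}
Then the equation
\begin{equation}\label{w-eq}
w_{tt}+g(w_t)+\cF(w)=h+K\xi
\end{equation}
has a solution $w\in W^{1,\infty}(0,T;V)\cap W^{2,\infty}(0,T;H^1_0)$ such that
\begin{equation}\label{w-bounds}
\|Aw(t)\|\le R_1,\qquad \|Aw_t(t)\|\le C_R\eta\le1,\qquad \|w_t(t)\|_\infty\le\delta\qquad(0\le t\le T).
\end{equation}
\end{proposition}

\begin{proof}
{\it The approximate problem.} For $N\ge n$ we solve, in $V_N$,
\begin{equation}\label{w-Gal}
w_{tt}+P_Ng(w_t)+P_N\cF(w)=P_Nh+K\xi .
\end{equation}
We omit the index $N$ from $w$. The initial data are determined, through Lemma~\ref{lem-elliptic}, by
\[
P_N\cF(w(0))=P_Nh+K\xi(0),\qquad w_t(0)=0 .
\]
Then $w_{tt}(0)=0$. As long as $\|w_t\|_\infty<2\delta$, the solution is of class $C^3$ in time, and $v=w_t$ satisfies
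\begin{equation}\label{v-eq}
v_{tt}+Av+P_N\big(g'(v)v_t+f'(w)v\big)+KPv=K\xi_t,\qquad v(0)=v_t(0)=0 .
\end{equation}
Put $Y^2=\|Av\|^2+\|\nabla v_t\|^2$. Let $\mu\in(0,1]$ be so small that $Y\le\mu$ implies $\|v\|_\infty\le\delta$. It will be decreased below in terms of $R$ only. Let $I$ be the largest subinterval of $[0,T]$ starting at $0$ on which the solution exists and $Y\le\mu$. The following estimates are made on $I$, and their constants do not depend on $N,T,\eta,\mu$.

By \eqref{w-Gal} and Lemma~\ref{lem-elliptic},
\begin{equation}\label{w-H2}
\|Aw\|\le2\big(\|h\|+K\|\xi\|+\|v_t\|+\|g(v)\|\big)\le R_1
\end{equation}
for some $R_1=R_1(R)$. In particular $|f'(w)|+|f''(w)|\le C_R$.

\smallskip
{\it The first estimate.} Let
\[
\mathfrak a=\|\nabla v\|^2+\int_\Omega f'(w)v^2dx+K\|Pv\|^2,\qquad \Lambda_1=\tfrac12\|v_t\|^2+\tfrac12\mathfrak a+\varepsilon(v_t,v).
\]
By \eqref{coercive}, $\frac12\|\nabla v\|^2\le\mathfrak a\le C_R\|\nabla v\|^2$. Testing \eqref{v-eq} with $v_t+\varepsilon v$ gives
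\[
\Lambda_1'+\int_\Omega(g'(v)-\varepsilon)v_t^2\,dx+\varepsilon\mathfrak a
=\frac12\int_\Omega f''(w)v^3dx-\varepsilon\int_\Omega g'(v)v_tv\,dx+K(\xi_t,v_t+\varepsilon v).
\]
Recall that $\gamma/2\le g'(v)\le2\gamma$. The first term on the right is at most $C_R\mu\|\nabla v\|^2$. The second is at most $\frac\gamma8\|v_t\|^2+C\varepsilon^2\|\nabla v\|^2$. We fix $\varepsilon$ small, and then take $\mu$ small. Then $\Lambda_1$ is equivalent to $\|v_t\|^2+\|\nabla v\|^2$, and $\Lambda_1'+c_R\Lambda_1\le C\|\xi_t\|^2$. Since $\Lambda_1(0)=0$, condition \eqref{xi} yields
\begin{equation}\label{v-H1}
\|v_t(t)\|^2+\|\nabla v(t)\|^2\le C\int_0^te^{-c_R(t-s)}\|\xi_t(s)\|^2ds\le C_R\eta^2 .
\end{equation}

\smallskip
{\it The second estimate.} Write \eqref{v-eq} as $v_{tt}+\gamma v_t+Av=P_N\Phi$, where
\[
\Phi=K\xi_t-KPv-f'(w)v-(g'(v)-\gamma)v_t\in H^1_0(\Omega).
\]
We have $\|\nabla\xi_t\|\le\lambda_n^{1/2}\|\xi_t\|$. By \eqref{w-H2},
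\[
\|\nabla(f'(w)v)\|\le C_R\big(\|\nabla v\|+\|v\|_6\|\nabla w\|_3\big)\le C_R\|\nabla v\| .
\]
Since $g'$ is Lipschitz on $[-\delta,\delta]$,
\[
\big\|\nabla\big((g'(v)-\gamma)v_t\big)\big\|\le C\big(\|v\|_\infty\|\nabla v_t\|+\|\nabla v\|_3\|v_t\|_6\big)\le CY^2\le C\mu Y .
\]
Test the equation with $A(v_t+\varepsilon'v)$, where $\varepsilon'$ is small in terms of $\gamma$ and $\lambda_1$. The functional $\Lambda_2=\frac12Y^2+\varepsilon'(\nabla v_t,\nabla v)$ is equivalent to $Y^2$. Using \eqref{v-H1}, we obtain
\[
\Lambda_2'+cY^2\le C\|\nabla\Phi\|^2\le C\|\xi_t\|^2+C_R\eta^2+C\mu^2Y^2 .
\]
We now fix $\mu$ so small that the last term is absorbed. Since $\Lambda_2(0)=0$, we conclude as in \eqref{v-H1} that $Y\le C_R\eta$ on $I$.

\smallskip
{\it Passage to the limit.} Choose $\eta_0$ with $C_R\eta_0\le\mu/2$. Then $Y\le\mu/2$ on $I$. Together with \eqref{w-H2}, this forces $I=[0,T]$. The approximations are thus bounded in $W^{1,\infty}(0,T;V)\cap W^{2,\infty}(0,T;H^1_0)$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\overline{Q_T}$ together with its first time derivative. The limit solves \eqref{w-eq}, and \eqref{w-bounds} follows by weak lower semicontinuity.
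\end{proof}

\subsection{Exponential tracking}
We measure the distance from a solution $u$ to a regular function $w$ by a relative energy. With $z=u-w$, put
\begin{align*}
\cE&=\frac12\|\bz\|_\cH^2+\frac K2\|Pz\|^2+\int_\Omega\big(F(u)-F(w)-f(w)z\big)\,dx,\\
G&=g(u_t)-g(w_t),\qquad \cD=\int_\Omega Gz_t\,dx,\\
\zeta&=h+KPu-w_{tt}-g(w_t)-\cF(w).
\end{align*}
Equation \eqref{P} then reads
\begin{equation}\label{z-eq}
z_{tt}+G+\cF(u)-\cF(w)=\zeta .
\end{equation}

\begin{lemma}\label{lem-relative}
Let $u$ be a solution on $[0,T]$, and let $w\in W^{1,\infty}(0,T;V)\cap W^{2,\infty}(0,T;L^2)$. Suppose that $\|\bu\|_\cH+\|Aw\|\le R$ on $[0,T]$. Then $\cE$ is absolutely continuous, and
\begin{gather}
\tfrac14\|\bz\|_\cH^2\le\cE\le C_R\|\bz\|_\cH^2,\label{rel-equiv}\\
\cE'+\cD\le C_R\|w_t\|_\infty\|\nabla z\|^2+(\zeta,z_t).\label{rel-ineq}
\end{gather}
\end{lemma}

\begin{proof}
Since $|w|\le C_R$, Taylor's formula and \eqref{f-hyp} give
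\begin{gather*}
-\tfrac K2z^2\le F(u)-F(w)-f(w)z\le C_R(z^2+z^6),\\
|f(u)-f(w)-f'(w)z|\le C_R(z^2+|z|^5).
\end{gather*}
As $\|\nabla z\|\le C_R$, the integrals of both right-hand sides are at most $C_R\|\nabla z\|^2$. With \eqref{coercive}, this proves \eqref{rel-equiv}.

By \eqref{f-class}, Proposition~\ref{prop-LS} applies to \eqref{z-eq}. It gives
\[
\frac d{dt}\Big(\frac12\|\bz\|_\cH^2+\frac K2\|Pz\|^2\Big)+\cD+\int_\Omega(f(u)-f(w))z_t\,dx=(\zeta,z_t).
\]
In addition, we have in $L^1(Q_T)$
\[
\partial_t\big(F(u)-F(w)-f(w)z\big)=(f(u)-f(w))z_t+\big(f(u)-f(w)-f'(w)z\big)w_t .
\]
These two identities imply \eqref{rel-ineq}.
\end{proof}

\begin{definition}
Let $\eta>0$ and let $u$ be a solution. An interval $[j,j+1]$, $j\in\mathbb Z$, is {\bf active} for $u$ if $\int_j^{j+1}\|u_t\|^2dt>\eta^2$. An interval with integer endpoints is {\bf quiet} if it contains no active interval.
\end{definition}

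Given $R$, let $R_1$ be as in Proposition~\ref{prop-slow}, and put
\[
\cK=\cK(R)=\big\{(\varphi,\psi)\in V\times V:\ \|A\varphi\|\le R_1,\ \|A\psi\|\le1\big\}.
\]
This set is compact in $\cH$.

\begin{proposition}[Tracking estimate]\label{prop-track}
For every $R>0$ there are $\eta,\alpha,C_R>0$ with the following property. Let $u^1$ be a solution for which $[0,T]$ is quiet and $\|\bu^1\|_\cH\le R$ on $[0,T]$. Then there is a curve $\bw:[0,T]\to\cK$ such that every solution $u$ with $\|\bu\|_\cH\le R$ on $[0,T]$ satisfies
\begin{equation}\label{track}
\|\bu(t)-\bw(t)\|_\cH^2\le C_Re^{-2\alpha t}+C_R\int_0^te^{-2\alpha(t-s)}\|P(u-u^1)(s)\|^2ds
\end{equation}
for $0\le t\le T$. In particular,
\begin{equation}\label{track-1}
\dist(\bu^1(t),\cK)\le\|\bu^1(t)-\bw(t)\|_\cH\le C_Re^{-\alpha t}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta\le\eta_0$. The function $\xi=Pu^1$ satisfies \eqref{xi}. Let $w$ be given by Proposition~\ref{prop-slow}, and put $\bw=(w,w_t)$. Then $\bw(t)\in\cK$, $\zeta=KP(u-u^1)$ and $\|\bz\|_\cH\le C_R$. The constants below do not depend on $\eta$ or $T$.

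Since $|w_t|\le\delta$, Lemma~\ref{lem-g} gives $Gz_t\ge\kappa z_t^2$ pointwise, whatever the size of $u_t$. Hence $\cD\ge\kappa\|z_t\|^2$, and \eqref{rel-ineq} together with \eqref{w-bounds} implies
\begin{equation}\label{T1}
\cE'+\tfrac34\cD\le C_R\eta\|\nabla z\|^2+C\|\zeta\|^2 .
\end{equation}
Next we test \eqref{z-eq} with $z$. By \eqref{product} and \eqref{F-mono},
\[
\frac d{dt}(z_t,z)+\frac12\|\nabla z\|^2\le\|z_t\|^2+\int_\Omega|G||z|\,dx+(\zeta,z).
\]
We estimate $G$ by \eqref{g-upper}. Where $|z_t|\le1$, we have $|G|\le C|z_t|$. Where $|z_t|>1$, we have $|G|^{1/5}\le C|z_t|$, and therefore $|G|^{6/5}\le CGz_t$. Consequently
\[
\int_\Omega|G||z|\,dx\le C\|z_t\|\|z\|+C\cD^{5/6}\|z\|_6\le\tfrac18\|\nabla z\|^2+C_R\cD .
\]
The last step uses Young's inequality and $\|z\|_6^6\le C_R\|\nabla z\|^2$. Thus
\begin{equation}\label{T2}
\frac d{dt}(z_t,z)+\frac14\|\nabla z\|^2\le C_R\cD+C\|\zeta\|^2 .
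\end{equation}
Let $\Lambda=\cE+\varepsilon(z_t,z)$. Fix $\varepsilon=\varepsilon(R)$ so that $\varepsilon|(z_t,z)|\le\frac12\cE$ and $\varepsilon C_R\le\frac14$, with $C_R$ from \eqref{T2}. Then fix $\eta\le\eta_0$ so that $C_R\eta\le\varepsilon/8$, with $C_R$ from \eqref{T1}. Adding $\varepsilon$ times \eqref{T2} to \eqref{T1}, we get
\[
\Lambda'+\frac\kappa2\|z_t\|^2+\frac\varepsilon8\|\nabla z\|^2\le C\|\zeta\|^2 .
\]
By \eqref{rel-equiv} this gives $\Lambda'+2\alpha\Lambda\le C\|\zeta\|^2$ for some $\alpha=\alpha(R)>0$. Since $\Lambda(0)\le C_R$, estimate \eqref{track} follows.
\end{proof}

From now on the words ``active'' and ``quiet'' refer to this value $\eta=\eta(R)$. By \eqref{apriori} there is an integer $J=J(R)$ such that
\begin{equation}\label{count}
\text{a solution with $\|\bu_0\|_\cH\le R$ has at most $J$ active intervals in $[0,\infty)$.}
\end{equation}

\subsection{Asymptotic smoothness}
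\begin{corollary}\label{cor-smooth}
The system $(\cH,S_t)$ is asymptotically smooth.
\end{corollary}

\begin{proof}
Let $B$ be a positively invariant subset of the ball of radius $R$, let $x_i\in B$, and let $t_i\to\infty$. We must find a convergent subsequence of $S_{t_i}x_i$. Replacing $x_i$ by $S_{t_i-\lfloor t_i\rfloor}x_i$, we may assume that $t_i\in\mathbb N$. Put
\[
\Sigma_i=\big\{j\in\{1,\dots,t_i\}:\ [t_i-j,\,t_i-j+1]\text{ is active for the solution starting at }x_i\big\}.
\]
Along a diagonal subsequence, the indicator functions of the sets $\Sigma_i$ converge pointwise on $\mathbb N$. By \eqref{count}, the limiting set has at most $J$ elements. It is therefore contained in $\{1,\dots,\tau\}$ for some $\tau\in\mathbb N$.

Hence, for every $T\in\mathbb N$, the interval $[t_i-\tau-T,\,t_i-\tau]$ is quiet for all large $i$. By \eqref{track-1},
\[
\limsup_{i\to\infty}\dist(S_{t_i-\tau}x_i,\cK)\le C_Re^{-\alpha T}.
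\]
Since $T$ is arbitrary and $\cK$ is compact, a subsequence of $S_{t_i-\tau}x_i$ converges. We conclude by the continuity of $S_\tau$.
\end{proof}

\subsection{Sharpness of the sign condition}\label{sec-sharp}
For monotone $g$ vanishing at the origin, the strict inequality \eqref{sign} is a consequence of $g'(0)>0$. Without monotonicity it is a separate hypothesis, and it cannot be dropped.

\begin{proposition}\label{prop-sharp}
Let $\Omega=\{1<|x|<2\}$ and $f=h=0$. Let $g$ be smooth and odd, with $g(s)=s$ for $|s|\le\frac12$ and for $|s|\ge3$. Suppose that $g=0$ on $[1,2]$ and $g>0$ elsewhere on $(0,\infty)$. Then the semigroup generated by \eqref{P} has no compact global attractor in $\cH$.
\end{proposition}

\begin{proof}
The problem is globally well posed because $g$ is Lipschitz. Let $\Psi$ be the $2$-periodic function with $\Psi(s)=|s|$ on $[-1,1]$. For $j\in\mathbb N$ and $\varrho=|x|$, put
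\[
u^j(x,t)=\frac{\Psi\big(j(t+\varrho-1)\big)-\Psi\big(j(t-\varrho+1)\big)}{j\varrho}.
\]
This is a time-periodic free wave of finite energy, and it vanishes at $\varrho=1$ and $\varrho=2$. Almost everywhere, $|u^j_t|$ equals $0$ or $2/\varrho\in[1,2]$. Hence $g(u^j_t)=0$, and $u^j$ solves \eqref{P}.

A global attractor contains every periodic orbit, so it would contain all the points
\[
\bu^j(0)=\big(0,\ 2\varrho^{-1}\Psi'(j(\varrho-1))\big).
\]
These points tend weakly to zero, while $\|\bu^j(0)\|_\cH^2=16\pi$. They cannot lie in a compact set.
\end{proof}

For this $g$ and every $\varepsilon>0$, Theorem~\ref{thm-main} does apply to $g(s)+\varepsilon s$.

\section{Properties of the Global Attractor}

\subsection{Finite dimension, regularity and an exponential attractor}
For $\sigma\ge0$ let $\cH^\sigma=D(A^{(1+\sigma)/2})\times D(A^{\sigma/2})$, so that $\cH^1=V\times H^1_0(\Omega)$. Our second main result is the following.

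\begin{theorem}\label{thm-main2}
Under Assumption~\ref{ass}, the following statements hold.
\begin{itemize}
\item[{\bf I.}] {\bf (Finite dimension).} The fractal dimension of $\fA$ in $\cH$ is finite.
\item[{\bf II.}] {\bf (Regularity).} Every full trajectory in $\fA$ satisfies $(u_t,u_{tt})\in L^\infty(-\infty,T;\cH)$ for all $T\in\R$. If $m\le3$, then $\fA\subset\cH^1$, and $\fA$ is bounded in $\cH^\sigma$ for some $\sigma>0$.
\item[{\bf III.}] {\bf (Exponential attractor).} There are a compact, positively invariant set $\fA_{\exp}$ of finite fractal dimension in $\cH$ and a number $\omega>0$ such that, for every bounded $B\subset\cH$,
\[
\dist(S_tB,\fA_{\exp})\le C_Be^{-\omega t},\qquad t\ge0 .
\]
\end{itemize}
\end{theorem}

We first choose a suitable absorbing set. By Theorem~\ref{thm-wp}, estimate \eqref{loc-Lip} holds on $\mathcal O=\{x:\dist(x,\fA)<\varepsilon_0\}$ for some $\varepsilon_0>0$. Put
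\[
\cB=\{x\in\cH:\ S_tx\in\mathcal O\text{ for all }t\ge0\}.
\]
This set is bounded, positively invariant and absorbing. Iterating \eqref{loc-Lip}, we get
\begin{equation}\label{Lip}
\|S_tx-S_ty\|_\cH\le M^{\lceil t\rceil}\|x-y\|_\cH,\qquad x,y\in\cB,\quad t\ge0 .
\end{equation}
Moreover, $\cB$ contains a neighborhood of $\fA$. Indeed, take $T_0\in\mathbb N$ with $S_t\mathcal O\subset\mathcal O$ for $t\ge T_0$. If $\dist(x,\fA)<\varepsilon_0M^{-T_0}$, then \eqref{loc-Lip} and the invariance of $\fA$ keep $S_tx$ in $\mathcal O$ for $t\le T_0$ as well.

We fix $R=\sup_{x\in\cB}\|x\|_\cH$, and with it $\eta,\alpha,\cK$ and $J$. From here on, constants may depend on $R$ and $M$. The theorem rests on the following proposition, which is proved in Section~\ref{sec-cover}.

\begin{proposition}[Covering estimate]\label{prop-cover}
There are $\nu,k_0\in\mathbb N$, constants $C,D>0$, and finite sets $\cY_k\subset\cB$, $k\ge k_0$, such that:
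\begin{itemize}
\item[(i)] $\#\cY_k\le e^{Dk}$;
\item[(ii)] $\dist(S_{\nu k}\cB,\cY_k)\le Ce^{-k}$ and $\dist(\cY_k,S_{\nu k}\cB)\le Ce^{-k}$;
\item[(iii)] $\|S_ty-S_sy\|_\cH\le e^{D(k+T)}|t-s|$ for $y\in\cY_k$, $T>0$ and $s,t\in[0,T]$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
{\bf I.} We have $\fA=S_{\nu k}\fA\subset S_{\nu k}\cB$. By (i) and (ii), $\fA$ is covered by at most $e^{Dk}$ balls of radius $Ce^{-k}$. Its fractal dimension is therefore at most $D$.

\smallskip
{\bf II.} Let $\bu$ be a full trajectory in $\fA$. By \eqref{apriori} there is $t_0$ with $\int_{-\infty}^{t_0}\|u_t\|^2dt\le\eta^2$. For $t\le t_0$ and $T\in\mathbb N$, we apply \eqref{track-1} to $u(t-T+\cdot)$ and let $T\to\infty$. This shows that $\bu(t)\in\cK$ for all $t\le t_0$. By Lemma~\ref{lem-time} below and \eqref{Lip}, the map $\bu$ is Lipschitz from $(-\infty,T]$ to $\cH$ for every $T$. This is the first assertion.

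Now let $m\le3$. Suppose that a trajectory in $\cB$ has Lipschitz constant $\Lambda$ in $\cH$ on a nondegenerate closed time interval. Almost everywhere on this interval, $\|\nabla u_t\|\le\Lambda$, $\|u_{tt}\|\le\Lambda$ and $\|g(u_t)\|\le C(1+\Lambda^3)$. We apply Lemma~\ref{lem-elliptic} to $\cF(u)=h+KPu-u_{tt}-g(u_t)$ and find
\begin{equation}\label{H2}
\|\bu(t)\|_{\cH^1}\le C(1+\Lambda^3).
\end{equation}
By continuity in $\cH$ and weak lower semicontinuity, \eqref{H2} holds at every point of the interval. Hence $\fA\subset\cH^1$.

By (iii) and \eqref{H2}, we also have $\|y\|_{\cH^1}\le Ce^{3Dk}$ for $y\in\cY_k$. Let $\Pi_k$ project both components onto the eigenfunctions with $\lambda_j^{1/2}\ge e^{(3D+1)k}$. Then $\|\Pi_ky\|_\cH\le Ce^{-k}$ for $y\in\cY_k$. By (ii), $\|\Pi_kx\|_\cH\le Ce^{-k}$ for all $x\in\fA$. Therefore
\[
\|x\|_{\cH^\sigma}^2\le C+C\sum_{k\ge k_0}e^{2\sigma(3D+1)(k+1)}e^{-2k},\qquad x\in\fA,
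\]
and the series converges for $\sigma<1/(3D+1)$.

\smallskip
{\bf III.} We adapt the usual passage from coverings to exponential attractors; see \cite{EFNT,CS}. Let $\fA_{\exp}$ be the closure in $\cH$ of
\[
\mathcal X=\{S_ty:\ t\ge0,\ y\in\cY_k,\ k\ge k_0\}.
\]
It is positively invariant. For $k\ge k_0$ and $t\ge\nu k$ we have $S_t\cB\subset S_{\nu k}\cB$, so (ii) gives $\dist(S_t\cB,\fA_{\exp})\le Ce^{-k}$. Since $\cB$ is absorbing, the attraction property holds with $\omega=1/\nu$.

To bound the dimension, choose $b\in\mathbb N$ with $M^\nu e^{-b}\le e^{-1}$, and fix an integer $i\ge k_0$. We divide the points $S_ty$, $y\in\cY_k$, into three groups.
\begin{itemize}
\item If $t\ge\nu i$, then $S_ty\in S_{\nu i}\cB$. Such a point is within $Ce^{-i}$ of $\cY_i$.
\item If $t<\nu i$ and $k\ge bi$, take $y'\in S_{\nu k}\cB$ with $\|y-y'\|_\cH\le Ce^{-k}$. Then $S_ty'\in S_{\nu i}\cB$, and \eqref{Lip} gives $\|S_ty-S_ty'\|_\cH\le CM^{\nu i}e^{-bi}\le Ce^{-i}$. Again $S_ty$ is within $Ce^{-i}$ of $\cY_i$.
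\item The points with $t<\nu i$ and $k<bi$ lie on at most $bi\,e^{Dbi}$ curves. By (iii), each curve has length at most $\nu i\,e^{D(b+\nu)i}$.
\end{itemize}
Thus $\mathcal X$ is covered by at most $e^{Ci}$ closed balls of radius $Ce^{-i}$, with $C$ independent of $i$. Its closure is therefore compact and has finite fractal dimension.
\end{proof}

\subsection{The covering estimate}\label{sec-cover}
We need two lemmas. The first concerns regularity in time.

\begin{lemma}\label{lem-time}
We have $\|S_ty-y\|_\cH\le Ct$ for all $y\in\cK$ and $0\le t\le1$.
\end{lemma}

\begin{proof}
Let $y=(y_0,y_1)$. We apply Lemma~\ref{lem-relative} on $[0,1]$ to $\bu(t)=S_ty$ and $w(t)=y_0+ty_1$. The quantities $\|\bu\|_\cH$, $\|Aw\|$, $\|w_t\|_\infty$ and $\|\zeta\|$ are bounded uniformly in $y\in\cK$. By \eqref{g-onesided}, $\cD\ge-L\|z_t\|^2$. Hence $\cE'\le C(\cE+\cE^{1/2})$ and $\cE(0)=0$, which gives $\cE(t)\le Ct^2$. Since $\|\bw(t)-y\|_\cH=t\|\nabla y_1\|$, the claim follows from \eqref{rel-equiv}.
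\end{proof}

The second lemma counts the states that can be reached through a quiet interval. Its proof uses the compactness of short pieces of trajectories, an idea from \cite{MP,Pr}. For $T\in\mathbb N$, let $\cB_T$ be the set of those $x\in\cB$ for whose trajectory the interval $[0,T]$ is quiet. Put $\beta=\alpha/2$.

\begin{lemma}\label{lem-quiet}
There are $N_0,T_1\in\mathbb N$ such that, for every integer $T\ge T_1$, some set $\mathcal Z_T\subset\cK\cap\cB$ satisfies
\[
\#\mathcal Z_T\le N_0^T,\qquad \dist(S_T\cB_T,\mathcal Z_T)\le Ce^{-\beta T}.
\]
\end{lemma}

\begin{proof}
Let $u^1,u^2$ start in $\cB_T$. We compare both with the curve $\bw$ attached to $u^1$. By \eqref{track},
\begin{equation}\label{two}
\|\bu^1(t)-\bu^2(t)\|_\cH^2\le Ce^{-2\alpha t}+C\int_0^te^{-2\alpha(t-s)}\|P(u^1-u^2)(s)\|^2ds,\qquad t\le T.
\end{equation}
Let $k\in\{0,\dots,T\}$. If
\begin{equation}\label{class}
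\|P(u^1-u^2)(s)\|\le e^{-\beta s}\qquad\text{for }0\le s<k,
\end{equation}
then \eqref{two} gives
\begin{equation}\label{diam}
\|\bu^1(k)-\bu^2(k)\|_\cH\le C_1e^{-\beta k},
\end{equation}
with $C_1$ independent of $k$ and $T$.

Consider the set
\[
\mathcal W=\Big\{\varphi\in C^1([0,1];V_n):\ \sup_{s\le1}\|(\varphi(s),\varphi'(s))\|_\cH\le MC_1\Big\}.
\]
By the Arzel\`a--Ascoli theorem, $\mathcal W$ can be partitioned into finitely many sets of diameter at most $e^{-\beta}$ in $C([0,1];L^2)$. Let $N_0$ be their number.

We claim that, for each $k\le T$, the set $\cB_T$ splits into at most $N_0^k$ classes such that \eqref{class} holds for any two members of the same class. For $k=0$ the condition is empty. Assume the claim for some $k<T$, take one class, and fix a solution $u^0$ starting in it. For any solution $u$ starting in this class, \eqref{diam} and \eqref{Lip} show that the function
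\[
s\longmapsto e^{\beta k}P(u-u^0)(k+s),\qquad 0\le s\le1,
\]
belongs to $\mathcal W$. We subdivide the class according to the part of $\mathcal W$ in which this function lies. Two members of the same subclass satisfy $\|P(u^1-u^2)(k+s)\|\le e^{-\beta(k+1)}$ for $0\le s\le1$. Thus \eqref{class} holds with $k+1$ in place of $k$, and the claim is proved.

Now take $k=T$. In each nonempty class choose one solution, with its curve $\bw$, and let $\mathcal Z_T$ consist of the points $\bw(T)\in\cK$. The bound on the distance follows from \eqref{diam} and \eqref{track-1}. Finally,
\[
\dist(\mathcal Z_T,\fA)\le Ce^{-\alpha T}+\dist(S_T\cB,\fA)\longrightarrow0\qquad(T\to\infty).
\]
Since $\cB$ contains a neighborhood of the compact set $\fA$, we have $\mathcal Z_T\subset\cB$ for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cover}]
Choose $d\in\mathbb N$ such that
\begin{equation}\label{choice-d}
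Me^{-\beta d}\le e^{-1},
\end{equation}
and set $\nu=(1+d)^{J+1}$ and $k_0=T_1$. Fix $k\ge k_0$, and put $\ell_j=(1+d)^jk$ for $0\le j\le J+1$. Consider the windows
\[
I_j=[\nu k-\ell_{j+1},\ \nu k-\ell_j]\subset[0,\nu k],\qquad j=0,\dots,J.
\]
They have integer endpoints and disjoint interiors. The length of $I_j$ is $d\ell_j$, which is $d$ times the time remaining after $I_j$.

Let $x\in\cB$. There are $J+1$ windows, so by \eqref{count} some $I_j$ is quiet for the trajectory of $x$. This means that $S_{\nu k-\ell_{j+1}}x\in\cB_{d\ell_j}$. By Lemma~\ref{lem-quiet}, there is $y'\in\mathcal Z_{d\ell_j}$ with
\[
\|S_{\nu k-\ell_j}x-y'\|_\cH\le Ce^{-\beta d\ell_j}.
\]
Both points lie in $\cB$. Hence \eqref{Lip} and \eqref{choice-d} give
\[
\|S_{\nu k}x-S_{\ell_j}y'\|_\cH\le C\big(Me^{-\beta d}\big)^{\ell_j}\le Ce^{-\ell_j}\le Ce^{-k}.
\]
With this constant $C$, let $\cY_k$ be the set of those points of $\bigcup_{j=0}^JS_{\ell_j}\mathcal Z_{d\ell_j}$ whose distance from $S_{\nu k}\cB$ is at most $Ce^{-k}$. Then $\cY_k\subset\cB$, and (ii) holds. Since $d\ell_j\le\nu k$, we have $\#\cY_k\le(J+1)N_0^{\nu k}$. This gives (i) for large $D$.

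Finally, each $y\in\cY_k$ has the form $S_\ell y'$ with $y'\in\cK\cap\cB$ and $\ell\le\nu k$. For $t\ge0$ and $0\le\tau\le1$, estimate \eqref{Lip} and Lemma~\ref{lem-time} yield
\[
\|S_{t+\tau}y-S_ty\|_\cH\le M^{\lceil t+\ell\rceil}\|S_\tau y'-y'\|_\cH\le CM^{t+\nu k+1}\tau .
\]
After increasing $D$, this proves (iii).
\end{proof}

\begin{remark}\label{rem-limits}
Three questions are not settled by our argument.
\begin{itemize}
\item For strongly monotone $g$ the attractor is bounded in $\cH^1$; see \cite{LMHZ,LMZ26}. We do not know whether this remains true here, and part {\bf II} of Theorem~\ref{thm-main2} is weaker.
\item For strictly increasing $g$ a compact attractor exists even when $g'(0)=0$. Our construction of slow solutions needs $g'(0)>0$.
\item We have not proved well-posedness for $1<m<5/3$ and $\rho>3m$. The distinction between the cases (A), (B) and (C) enters Sections 3 and 4 only through Theorems~\ref{thm-energy} and~\ref{thm-wp}. Both main theorems therefore hold for any $m,\rho\le5$ for which the conclusions of those two theorems are valid.
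\end{itemize}
\end{remark}

\appendix
\section{Abstract Results on Dynamical Systems}\label{app}

We follow \cite[Chapter 7]{CL10}. A {\bf dynamical system} $(X,S_t)$ is a semigroup of continuous maps on a complete metric space $X$ whose trajectories are continuous in time. For $B,B'\subset X$ we write $\dist(B,B')=\sup_{x\in B}\inf_{y\in B'}d_X(x,y)$. A {\bf global attractor} is a compact set $\fA$ such that $S_t\fA=\fA$ for $t\ge0$ and $\dist(S_tB,\fA)\to0$ as $t\to\infty$ for every bounded $B$.

The system is {\bf asymptotically smooth} if each bounded, positively invariant set $B$ is attracted by a compact subset of $\overline B$. For this it suffices that every sequence $S_{t_i}x_i$ with $x_i\in B$ and $t_i\to\infty$ have a convergent subsequence. The compact set is then the $\omega$-limit set of $B$.

A {\bf strict Lyapunov function} is a continuous function on $X$ that does not increase along trajectories and is constant only along stationary ones. If $\cN$ is the set of stationary points, $\mathcal M^u(\cN)$ denotes the union of the full trajectories that approach $\cN$ as $t\to-\infty$.

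The {\bf fractal dimension} of a compact set is $\limsup_{\varepsilon\to0}\ln N(\varepsilon)/\ln(1/\varepsilon)$, where $N(\varepsilon)$ is the least number of closed balls of radius $\varepsilon$ that cover the set.

\begin{theorem}[{\cite[Theorem 7.5.6 and Corollary 7.5.7]{CL10}}]\label{thm-abstract}
Let $(X,S_t)$ be asymptotically smooth. Suppose that it has a strict Lyapunov function which is bounded above on bounded sets and has bounded sublevel sets, and that $\cN$ is bounded. Then the system has a global attractor $\fA=\mathcal M^u(\cN)$. Every full trajectory in $\fA$ approaches $\cN$ as $t\to\pm\infty$.
\end{theorem}

\end{document}
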